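\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}_{\mathcal P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mode}{\,\mathrm{mod}^*\,}

\title[Entanglement in the primes]{Notes on entanglement in the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the singular values of the matrix obtained from the primes below
$2^n$ by splitting the $n$ binary digits into two arbitrary groups. We prove
unconditionally that the Prime state of J.I.~Latorre and G.~Sierra obeys a
volume law across \emph{every} such cut, and that its entanglement entropy is
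asymptotically maximal across cuts of unbounded size $o(n)$. At a balanced cut
the slope of the entropy is at most $7/8$, which disproves the conjectured
value $0.886\ldots$ The main tool is a restriction estimate for the primes in
Schatten classes, of optimal order. A last section extends the volume law to
dense sets of primes with arbitrary phases.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

\subsubsection*{Some background}
Let $N=2^n$. In \cite{LS1}, J.I.~Latorre \& G.~Sierra introduced the
\emph{Prime state} $\pi(N)^{-1/2}\sum_{p<N}|p\rangle$ on $n$ qubits and asked
how entangled it is. The question can be stated with matrices only. A
\emph{cut} of size $m$ is a set $I\subset\{0,\dots,n-1\}$ with $m$ elements.
By symmetry we always assume that $1\le m\le n/2$. We denote by $J$ the
complement of $I$ and put
\[
 \A=\Bigl\{\sum_{i\in I}\epsilon_i2^i:\epsilon_i\in\{0,1\}\Bigr\},\qquad
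 \B=\Bigl\{\sum_{j\in J}\epsilon_j2^j:\epsilon_j\in\{0,1\}\Bigr\}.
\]
Each integer of $[0,N)$ is $a+b$ for exactly one pair $(a,b)\in\A\times\B$, so
that a function $f$ on this interval becomes a matrix
$M(f)=(f(a+b))_{a\in\A,b\in\B}$. Let $\one$ be the characteristic function of
the primes. The reduced density matrix of the Prime state is
$\rho=M(\one)M(\one)^*/\pi(N)$. Its eigenvalues
$\lambda_1\ge\dots\ge\lambda_{2^m}\ge0$ add up to $1$, and the
\emph{entanglement entropy} is
\[
 S(I)=-\sum_j\lambda_j\log_2\lambda_j\in[0,m].
\]
One speaks of a \emph{volume law} when $S(I)$ has the order of $m$.

Computations up to $n=30$ for the cut $I=\{0,\dots,n/2-1\}$ show a linear
growth in $m$, with slope close to $0.886$, see \cite{LS2}. That paper also
builds a model of $\rho$ on the Hardy--Littlewood conjecture for prime pairs.
D.~Garc\'ia-Mart\'in, E.~Ribas, S.~Carrazza, J.I.~Latorre \& G.~Sierra
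conjectured in \cite{GM} that the slope is the Shannon entropy of half the
density of the squarefree integers, that is,
\begin{equation}\label{conj}
 \frac{S(I)}{m}\longrightarrow
 -\frac3{\pi^2}\log_2\frac3{\pi^2}
 -\Bigl(1-\frac3{\pi^2}\Bigr)\log_2\Bigl(1-\frac3{\pi^2}\Bigr)=0.8860\ldots
\end{equation}
They also describe the entanglement as nearly maximal across many cuts, and
possibly across all of them. These statements rest on computations and
heuristics. The off-diagonal entries of $\rho$ count prime pairs, and we know
of no earlier proof of a volume law for any family of cuts.

\subsubsection*{The volume law}

\begin{thm}\label{volume}
There is an absolute constant $c>0$ such that, when $n$ is large enough, every
cut $I$ of size $m$ satisfies
\[
 cm-1\le S(I)\le m-\frac{m(m-1)}{4n}+\log_2(m+1).
\]
\end{thm}

\noindent The choice $m=n/2$ gives the following.

\begin{cor}
Along any sequence of cuts with $m=n/2\to\infty$, we have
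\[
 0<\liminf S(I)/m\le\limsup S(I)/m\le 7/8 .
\]
In particular, conjecture \eqref{conj} is false.
\end{cor}

\noindent For small cuts the lower bound can be made much more precise.

\begin{thm}\label{small}
There is an absolute constant $C$ with the following property. Fix
$\theta\in(0,1/2]$. As $m\to\infty$, and uniformly over the cuts of size
$m\le\theta n$, we have
\[
 S(I)\ge\bigl(1-C\theta\log(1/\theta)-o(1)\bigr)m .
\]
\end{thm}

\noindent Hence $S(I)\sim m$ when $m\to\infty$ and $m=o(n)$. When
$m\sim\theta n$, the deficit $(m-S(I))/n$ lies asymptotically between
$\theta^2/4$ and $C\theta^2\log(1/\theta)$.

\subsubsection*{The central estimate}
Both theorems come from a study of
\[
 F(R)=\sum_{j\le R}\lambda_j .
\]

\begin{thm}\label{mass}
Let $\delta\in(0,1/2]$ and let $n$ be large enough. For every cut of size
$m\ge\delta n$ and every integer $R\in[1,2^m]$, we have
\[
 \frac{\max(1,\frac12\log R)}{\log N}\le F(R)\ll_\delta\frac{\log (2R)}{\log N}.
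\]
The lower bound does not require that $m\ge\delta n$.
\end{thm}

\noindent The number $F(R)$ is the largest squared overlap of the Prime state
with a state of Schmidt rank at most $R$ across the cut. A matrix product state
whose squared overlap with the Prime state is at least $\varepsilon$ therefore
has bond dimension at least $2^{c\varepsilon n-1}$, for an absolute $c>0$, in
whatever order the qubits are arranged.

\subsubsection*{R\'enyi entropies}

\begin{cor}\label{renyi}
Under the hypotheses of Theorem~\ref{mass}, there is a constant $C_\delta$ such
that, for every $\alpha>1$,
\[
 (\log N)^{-\alpha}\le\tr\rho^\alpha\le\zeta(\alpha)(C_\delta/\log N)^{\alpha}.
\]
\end{cor}

\noindent The R\'enyi entropy $(1-\alpha)^{-1}\log_2\tr\rho^\alpha$ thus equals
$\frac{\alpha}{\alpha-1}\log_2n+O_{\alpha,\delta}(1)$, as the model of
\cite{LS2} predicts. In particular, the volume law cannot be obtained by
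bounding $\tr\rho^\alpha$ for a fixed $\alpha>1$.

\subsubsection*{A majorant property for matrices}

\begin{cor}\label{majorant}
Under the hypotheses of Theorem~\ref{mass}, we have
$\|M(u)\|_\ell\ll_\delta\|M(\one)\|_\ell$, uniformly in $\ell\ge2$ and in the
complex functions $u$ such that $|u|\le\one$.
\end{cor}

\noindent Here $\|\cdot\|_\ell$ is the Schatten norm. For general matrices,
entrywise domination gives no such inequality when $\ell$ is finite and not an
even integer, see B.~Simon~\cite{Si}.

\subsubsection*{The role of the sieve}
Theorem~\ref{mass} is a matrix counterpart of the restriction estimates for the
primes of J.~Bourgain~\cite{Bo1}, B.~Green \& T.~Tao~\cite{GT} and
O.~Ramar\'e~\cite{Ra}. We majorize the primes by an enveloping sieve \cite{RR}.
From \cite{Ra} we take the device of leaving out the primes below a parameter
$z_0$, which is then adjusted to the test object. Our test object is an
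arbitrary matrix, so we need to control the sieve in operator norm across an
arbitrary set of digits. This is done in Theorem~\ref{cutnorm}. For small cuts
we use instead that the values of the sieve along a column are nearly
independent.

\subsubsection*{Is $7/8$ the true slope?}
We expect so. It is the value to which the model spectrum of \cite{LS2,GM}
leads, and we claim no novelty for it as a prediction. We prove neither the
matching lower bound nor the existence of the limit, and our constant $c$ is
small. Note that for $n\le30$ the term $\log_2(m+1)$ exceeds $m(m-1)/(4n)$, so
that Theorem~\ref{volume} does not conflict with the computations.

\subsubsection*{Notation}
\begin{itemize}
\item The letter $p$ stands for a prime. The functions $\mu$, $\varphi$,
$\omega$ and $\tau$ are those of M\"obius and Euler, the number of prime
factors and the number of divisors. The gcd is $(k,\Delta)$, with $(k,0)=k$.
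\item We put $e(t)=\exp(2i\pi t)$ and $c_q(x)=\sum_{r\mode q}e(rx/q)$, where
$r\mode q$ runs over the reduced classes.
\item The singular values of a matrix $X$ are $s_1(X)\ge s_2(X)\ge\cdots$, and
$\|X\|_\ell$ is the $\ell$-norm of this sequence. Thus $\|X\|_\infty$ is the
operator norm, and $\|X\|_2^2=\langle X,X\rangle$ where
$\langle X,Y\rangle=\sum X_{ab}\overline{Y_{ab}}$. The Euclidean norm of a
vector $v$ is $\|v\|$.
\item Probability and expectation are written $\PP$ and $\EE$. The integer $n$
is always assumed to be large enough.
\end{itemize}

\section{Handling the digits}

We define
\begin{equation}\label{defPhi}
 \Phi_\ell(t)=\prod_{0\le j<\ell}\frac{1+|\cos(\pi2^jt)|}{2}.
\end{equation}
The three lemmas below contain all we need to know about binary expansions.

\begin{lem}\label{class}
Assume that $|I|\ge\delta n$ and let $a$ be uniform in $\A$. For every odd
$g\le N$ and every $r$, we have $\PP(a\equiv r\bmod g)\le2g^{-\delta/2}$. The
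same holds for $J$ and $\B$.
\end{lem}

\begin{lem}\label{farey}
When $n\ge100$ and $2\le D\le N^{1/30}$, we have
\[
 \sum_{\substack{d\le D\\ d\text{ odd}}}\ \sum_{r\mode d}\Phi_n(r/d)\le2\sqrt D .
\]
\end{lem}

\begin{lem}\label{row}
For every $a\in\A$, the set $a+\B$ contains $O(m|\B|/n)$ primes.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{class}]
We may assume that $g\ge3$. Put $\ell=\lfloor\log_2g\rfloor$. The positions are
covered by at most $2n/\ell$ intervals of length $\ell$, and one of these
contains at least $\delta\ell/2$ elements of $I$. Fix the digits of $a$ outside
this interval. Two of the remaining values of $a$ differ by $2^jt$ with
$0<|t|<2^\ell\le g$, so they are distinct modulo $g$. The probability is
therefore at most $2^{-\delta\ell/2}\le2g^{-\delta/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{farey}]
We cut the product into blocks and use the spacing of Farey fractions, as is
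usual in problems with restricted digits (see for instance \cite{Ko,Bo2}). Put
$\ell=\lceil2\log_2D\rceil$, so that $13\ell\le n$. We have
\[
 \Phi_n(t)\le\prod_{0\le i<13}\Phi_\ell(2^{i\ell}t)
 \le\frac1{13}\sum_{0\le i<13}\Phi_\ell(2^{i\ell}t)^{13}.
\]
Multiplication by $2$ permutes our fractions modulo $1$. It is thus enough to
bound the sum of $\Phi_\ell(t)^{13}$ over these fractions
$t=0.t_1t_2\ldots\in[0,1)$, written in base $2$.

They are $2^{-\ell}$-spaced, so the words $t_1\ldots t_\ell$ are distinct. When
$t_{j+1}\ne t_{j+2}$, the fractional part of $2^jt$ lies in $[1/4,3/4]$, and the
$j$-th factor of \eqref{defPhi} is at most $(1+2^{-1/2})/2<7/8$. Summing over
all words of length $\ell$ gives the bound
\[
 2\bigl(1+(7/8)^{13}\bigr)^{\ell-1}\le2\cdot2^{(\ell-1)/4}\le2\sqrt D,
\]
since $1+(7/8)^{13}<1.18<2^{1/4}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{row}]
The set $J$ is a union of at most $m+1$ intervals. The longest one has length
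$\ell\ge(n-m)/(m+1)\ge n/(4m)$. If it starts at $j$, then $a+\B$ is a disjoint
union of progressions $\{x_0+2^jt:0\le t<2^\ell\}$. By the Brun--Titchmarsh
inequality \cite{MV}, each of them contains $O(2^\ell/\ell)$ primes.
\end{proof}

\section{Further lemmas}

\begin{lem}\label{entropy}
We have
\[
 -1\le S(I)-\sum_{0\le t<m}\bigl(1-F(2^t)\bigr)\le\log_2(m+1).
\]
\end{lem}

\begin{proof}
Select $j$ with probability $\lambda_j$ and put $r=\lceil\log_2j\rceil$. As
$r>t$ if and only if $j>2^t$, the sum in the statement is $\EE r$. From
$\lambda_j\le1/j$ we get $S(I)\ge\EE\log_2j\ge\EE r-1$. In the other direction,
Jensen's inequality gives
\[
 S(I)-\EE r=\EE\log_2\frac{2^{-r}}{\lambda_j}
 \le\log_2\sum_{j\le2^m}2^{-\lceil\log_2j\rceil}\le\log_2(m+1).\qedhere
\]
\end{proof}

\begin{lem}\label{kyfan}
For every matrix $M$, we have
\[
 \sum_{j\le R}s_j(M)^2=\max_X\frac{|\langle M,X\rangle|^2}{\|X\|_2^2}
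 =\max_\Pi\|\Pi M\|_2^2,
\]
where $X\neq0$ runs over the matrices, and $\Pi$ over the orthogonal
projections, of rank at most $R$.
\end{lem}

\begin{lem}\label{weyl}
Let $(x_j)$ and $(y_j)$ be non-increasing non-negative sequences of the same
length such that $\sum_{j\le R}x_j\le\sum_{j\le R}y_j$ for every $R$. Then
$\sum x_j^\alpha\le\sum y_j^\alpha$ for every $\alpha\ge1$.
\end{lem}

\noindent These are standard consequences of Ky Fan's maximum principle and of
weak majorization, see \cite{Bh}.

\begin{lem}\label{fejer}
Let $f\ge0$ be a function on $\mathbb Z$ which is a linear combination of
functions $e(rx/d)$ with $d\le N$, and let $\bar f$ be its mean over a period.
Then $\sum_{0\le x<N}f(x)\le5N\bar f$.
\end{lem}

\begin{proof}
The function $\psi(x)=\bigl(\frac{\sin(\pi x/2N)}{\pi x/2N}\bigr)^2$ is at least
$4/\pi^2$ on $[0,N]$, and its Fourier transform is $2N\max(0,1-2N|t|)$. Poisson
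summation gives $\sum_x\psi(x)f(x)=2N\bar f$.
\end{proof}

\begin{lem}\label{rudelson}
Let $(v_a)$ be a finite family of vectors with $\|\sum_av_av_a^*\|_\infty\le1$.
For real numbers $w_a$ and $\ell\ge1$, we have
\begin{equation}\label{jensen}
 \Bigl\|\sum_aw_av_av_a^*\Bigr\|_\ell^\ell\le\sum_a|w_a|^\ell .
\end{equation}
Assume further that $\|v_a\|^2\le\eta$ for every $a$. For independent centred
real random variables $W_a$ and every integer $k\ge1$, we have
\begin{equation}\label{rud}
 \EE\tr\Bigl(\sum_aW_av_av_a^*\Bigr)^{2k}\ll_k\eta^k\sum_a\EE W_a^{2k}.
\end{equation}
\end{lem}

\begin{proof}
The eigenvalue of $\sum w_av_av_a^*$ at a unit eigenvector $f$ is
$\sum_aw_a|v_a^*f|^2$, and $\sum_a|v_a^*f|^2\le1$. The $\ell$-th power of its
modulus is thus at most $\sum_a|w_a|^\ell|v_a^*f|^2$. We sum over an orthonormal
eigenbasis and use $\|v_a\|\le1$ to get \eqref{jensen}.

For \eqref{rud} we argue as M.~Rudelson does in \cite{Ru}. The non-commutative
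Khintchine inequality of F.~Lust-Piquard \cite{LP} (see also \cite{Bu}) states
that $\EE\tr(\sum\epsilon_aY_a)^{2k}\ll_k\tr(\sum Y_a^2)^k$ for Hermitian
matrices $Y_a$ and independent uniform signs $\epsilon_a$. After
symmetrization, it shows that the left side of \eqref{rud} is
\[
 \ll_k\EE\tr\Bigl(\sum_aW_a^2\|v_a\|^2v_av_a^*\Bigr)^k
 \le\eta^k\,\EE\tr\Bigl(\sum_aW_a^2v_av_a^*\Bigr)^k.
\]
We conclude by \eqref{jensen}.
\end{proof}

\section{An enveloping sieve across a cut}

We first record the properties of the Selberg sieve restricted to the primes of
$[z_0,z]$.

\begin{lem}\label{sieve}
Let $2\le z_0\le z$. There are real numbers $\kappa_d$ with $\kappa_1=1$ and
$|\kappa_d|\le1$, supported on the squarefree $d\le z$ that have no prime factor
below $z_0$, such that
\[
 \beta_{z_0,z}(x):=\Bigl(\sum_{d|x}\kappa_d\Bigr)^2
 =\frac1G\sum_{q\le z^2}\gamma_qc_q(x),
 \qquad G\gg\frac{\log z}{\log z_0}.
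\]
Here $\gamma_1=1$, $|\gamma_q|\le3^{\omega(q)}/\varphi(q)$, and $\gamma_q=0$
unless $q$ is squarefree with all its prime factors in $[z_0,z]$.
\end{lem}

\noindent This is proved in \cite{Ra}: see Theorem~4.1 and its proof, the proof
of Lemma~4.5, and Lemma~2.6. Note that $\beta_{z_0,z}$ is non-negative, has mean
$1/G$, and equals $1$ at every prime larger than $z$.

\begin{thm}\label{cutnorm}
Let $m\ge\delta n$ and $3\le z_0\le z=N^{1/300}$. The function
$E=G\beta_{z_0,z}-1$ satisfies
\[
 \|M(E)\|_\infty\ll_\delta z_0^{-\delta/200}\sqrt N .
\]
\end{thm}

\begin{proof}
We have $E=\sum_QE_Q$, where $E_Q=\sum_{Q\le q<2Q}\gamma_qc_q$ and $Q$ runs over
the numbers $2^iz_0\le z^2$ with $i\ge0$. Let $a,a'\in\A$ and $b,b'\in\B$ be
independent and uniform. Then
$\|M(E_Q)\|_\infty^4\le\|M(E_Q)\|_4^4=N^2U$, with
\[
 U=\EE\,E_Q(a+b)E_Q(a'+b)E_Q(a+b')E_Q(a'+b').
\]
It is therefore enough to show that $U\ll_\delta Q^{-\delta/50}$. This takes
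three steps.

\subsubsection*{Extracting a common variable}
Let $T$ consist of the positions of $I$ at which $a$ and $a'$ have the same
digit, together with the positions of $J$ at which $b$ and $b'$ have the same
digit. Each position belongs to $T$ with probability $1/2$, independently of
the others. In particular, the law of $T$ does not depend on the cut.

Condition on $T$ and on the digits outside $T$. The four arguments in $U$ become
$y+h_1,\dots,y+h_4$, where the $h_i$ are fixed and $y$ is uniform among the
integers whose non-zero digits lie in $T$. We have
$|\EE_ye(ty)|=\prod_{j\in T}|\cos(\pi2^jt)|$, whence
\begin{equation}\label{meanT}
 \EE\,|\EE_ye(ty)|=\Phi_n(t).
\end{equation}
The integer
\[
 \Delta=(a-a')(b-b')(a-a'+b-b')(a-a'-b+b')
\]
does not depend on $y$, and the $h_i$ are distinct modulo every prime that does
not divide it.

\subsubsection*{Bounding the Fourier coefficients}
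Let us write
\[
 \prod_{i\le4}E_Q(y+h_i)=\sum_d\sum_{r\mode d}\Gamma(r/d)e(ry/d).
\]
Consider the term coming from $q_1,\dots,q_4$, and let $L$ be their lcm. It is
odd and squarefree, and $Q\le L\le L_0=\min(16Q^4,z^8)$. We have
\[
 \prod_{i\le4}\frac{c_{q_i}(y+h_i)}{q_i}=\prod_{p|L}f_p(y),\qquad
 f_p(y)=\prod_{i:\,p|q_i}\frac{c_p(y+h_i)}p .
\]
Let $s\ge1$ be the number of factors in $f_p$. The function $c_p$ equals $p-1$
on the multiples of $p$ and $-1$ elsewhere. By H\"older's inequality, the mean
of $|f_p|$ is at most $p^{-s-1}((p-1)^s+p-1)\le2/p$, and this bounds every
Fourier coefficient of $f_p$. When $p\nmid\Delta$, the mean of $f_p$ is
\[
 p^{-s-1}\bigl((p-s)(-1)^s+s(p-1)(-1)^{s-1}\bigr)=(-1)^{s-1}(s-1)p^{-s}.
\]
In all cases this mean is thus at most $3(p,\Delta)/p^2$ in absolute value.

The coefficient of $\prod f_p$ at a reduced fraction $r/d$ vanishes unless
$L=dk$ for some integer $k$. It is then the product of one Fourier coefficient
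of each $f_p$, and this coefficient is the mean when $p|k$. We also have
$|\gamma_q|\ll_\varepsilon q^{\varepsilon-1}$, and at most $15^{\omega(L)}$
quadruples have lcm $L$. It follows that
\begin{equation}\label{Gamma}
 |\Gamma(r/d)|\ll_\varepsilon\frac{Q^\varepsilon}{d}
 \sum_{Q\le dk\le L_0}\frac{(k,\Delta)}{k^2},
\end{equation}
where $dk$ is odd and squarefree.

\subsubsection*{Averaging}
We have $U\le\EE\sum_{d,r}|\Gamma(r/d)|\,|\EE_ye(ry/d)|$. When
$d>Q^{\delta/20}$, we use $(k,\Delta)\le k$ in \eqref{Gamma} and get
$|\Gamma(r/d)|\ll Q^{2\varepsilon}/d$. Since $2z^8\le N^{1/30}$, we may combine
\eqref{meanT} with Lemma~\ref{farey} on each dyadic range of $d$. These terms
contribute $O(Q^{2\varepsilon-\delta/40})$.

Now let $d\le Q^{\delta/20}$, so that $k\ge Q^{39/40}$ in \eqref{Gamma}. If an
odd squarefree $g\le L_0$ divides $\Delta$, then some divisor $g'\ge g^{1/4}$ of
$g$ divides one of the four factors of $\Delta$. Each factor is the sum of $a$
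or $b$ and of an independent variable. Lemma~\ref{class} therefore gives
$\PP(g|\Delta)\le8\tau(g)g^{-\delta/8}$, and
\[
 \EE\,(k,\Delta)\le\sum_{g|k}g\,\PP(g|\Delta)
 \ll_\varepsilon Q^\varepsilon k^{1-\delta/8}.
\]
We bound $|\EE_ye(ry/d)|$ by $1$ and find that these terms contribute
\[
 \ll Q^{2\varepsilon+\delta/20}\sum_{k\ge Q^{39/40}}k^{-1-\delta/8}
 \ll Q^{2\varepsilon+\delta/20-39\delta/320}\le Q^{2\varepsilon-\delta/40}.
\]
The choice $\varepsilon=\delta/400$ completes the proof.
\end{proof}

\section{The restriction estimate}

The next result is the analogue for matrices of \cite[Theorem~5.1]{Ra}.

\begin{thm}\label{restriction}
Let $m\ge\delta n$. Every non-zero matrix $X$ indexed by $\A\times\B$ satisfies
\[
 \Bigl(\sum_{a+b\text{ prime}}|X_{ab}|\Bigr)^2\ll_\delta
 \frac{N}{\log^2N}\,\|X\|_2^2\,\log\frac{2\|X\|_1^2}{\|X\|_2^2}.
\]
\end{thm}

\begin{proof}
Put $R=\|X\|_1^2/\|X\|_2^2\ge1$, $z=N^{1/300}$ and $z_0=(2R)^{600/\delta}$. When
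$z_0>z$, we have $\log(2R)\gg_\delta\log N$, and the bound $\pi(N)\|X\|_2^2$
given by Cauchy's inequality is enough. So we assume that $z_0\le z$ and write
$\beta=\beta_{z_0,z}=(1+E)/G$. By Lemma~\ref{sieve} and Theorem~\ref{cutnorm},
\begin{equation}\label{two}
 \frac1G\ll_\delta\frac{\log(2R)}{\log N},\qquad
 \|M(E)\|_\infty\ll_\delta\frac{\sqrt N}{R^3}.
\end{equation}
The primes up to $z$ contribute at most $\sqrt z\,\|X\|_2$ to the sum, which is
admissible. The others are majorized by $\beta$.

Let $X_{ab}=\sum_js_jf_j(a)\overline{g_j(b)}$ be a singular value
decomposition. Define $\xi_a,\eta_b\ge0$ by
\[
 \xi_a^2=\sum_js_j|f_j(a)|^2,\qquad\eta_b^2=\sum_js_j|g_j(b)|^2 .
\]
Then $|X_{ab}|\le\xi_a\eta_b$ and $\|\xi\|^2=\|\eta\|^2=\|X\|_1$. We call the
row $a$ \emph{heavy} when $\xi_a^2>R^2\|X\|_1/|\A|$, and the column $b$ heavy
when $\eta_b^2>R^2\|X\|_1/|\B|$.

There are at most $|\A|/R^2$ heavy rows. Their contribution is at most
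\begin{align*}
 \sum_{a\text{ heavy}}\sum_b\beta(a+b)\xi_a\eta_b
 &\le\frac1G\Bigl(\frac{\sqrt N}R+\|M(E)\|_\infty\Bigr)\|X\|_1\\
 &\ll_\delta\frac{\sqrt N}{\log N}\,\frac{\log(2R)}{\sqrt R}\,\|X\|_2 .
\end{align*}
This is admissible, and the heavy columns are treated in the same way.

Let $\sum'$ run over the rows and columns that are not heavy. By Cauchy's
inequality, the square of the remaining contribution is at most
\begin{equation}\label{light}
 \pi(N)\sideset{}{'}\sum_{a,b}\beta(a+b)|X_{ab}|^2
 \le\frac{\pi(N)}G\Bigl(\|X\|_2^2+\sideset{}{'}\sum_{a,b}E(a+b)|X_{ab}|^2\Bigr).
\end{equation}
We expand
$|X_{ab}|^2=\sum_{j,k}s_js_k\,(f_j\overline{f_k})(a)\,(\overline{g_j}g_k)(b)$,
use the operator norm of $M(E)$ for each pair $(j,k)$, and then apply Cauchy's
inequality in $(j,k)$. This yields
\begin{align*}
 \Bigl|\sideset{}{'}\sum_{a,b}E(a+b)|X_{ab}|^2\Bigr|
 &\le\|M(E)\|_\infty\Bigl(\sideset{}{'}\sum_a\xi_a^4\Bigr)^{1/2}
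 \Bigl(\sideset{}{'}\sum_b\eta_b^4\Bigr)^{1/2}\\
 &\le\|M(E)\|_\infty\frac{R^2\|X\|_1^2}{\sqrt N}\ll_\delta\|X\|_2^2 .
\end{align*}
We insert this bound in \eqref{light} and conclude by \eqref{two}.
\end{proof}

\section{On the largest eigenvalues. Proof of Theorem~\ref{mass} and of its
corollaries}

\begin{proof}[Proof of Theorem~\ref{mass}]
A matrix $X$ of rank at most $R$ satisfies $\|X\|_1^2\le R\|X\|_2^2$. When
$|u|\le\one$, Lemma~\ref{kyfan} and Theorem~\ref{restriction} thus give
\begin{equation}\label{upper}
 \sum_{j\le R}s_j(M(u))^2\ll_\delta\pi(N)\frac{\log(2R)}{\log N}.
\end{equation}
The upper bound is the case $u=\one$.

For the lower bound, put $Q=\sqrt R\le N^{1/4}$. We use the classical
approximation to the von Mangoldt function (see \cite{HB})
\[
 \Lambda_Q=\sum_{q\le Q}\frac{\mu(q)}{\varphi(q)}c_q,\qquad\text{and we set}
 \quad G_0=\sum_{q\le Q}\frac{\mu^2(q)}{\varphi(q)}\ge\max(1,\log Q).
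\]
The matrix $(e(t(a+b)))_{a,b}$ has rank one, whatever the cut. Hence
$X=M(\Lambda_Q)$ has rank at most $Q^2=R$. The dual large sieve inequality
\cite{MV} gives $\|X\|_2^2\le(N+Q^2)G_0$. We have $\Lambda_Q(p)=G_0$ when $p>Q$,
and the primes up to $Q$ contribute at most $\sqrt Q\,\|X\|_2$ to
$\langle M(\one),X\rangle$. By Lemma~\ref{kyfan},
\[
 \sqrt{\pi(N)F(R)}\ge(\pi(N)-Q)\sqrt{\frac{G_0}{N+Q^2}}-\sqrt Q
 =\pi(N)\sqrt{\frac{G_0}N}\,\bigl(1+O(N^{-1/4})\bigr).
\]
We finally recall that $\pi(N)>\frac N{\log N}(1+\frac1{2\log N})$ when
$N\ge59$, by \cite[Theorem~1]{RS}. Therefore $F(R)\ge G_0/\log N$ for large
$n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{renyi}]
The lower bound follows from $\lambda_1=F(1)\ge1/\log N$. Since
$\log(2R)\le2\sum_{j\le R}1/j$, Lemma~\ref{weyl} applies with $x_j=\lambda_j$
and $y_j=C_\delta/(j\log N)$. This gives the upper bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{majorant}]
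By \eqref{upper} and the lower bound of Theorem~\ref{mass}, we have
$\sum_{j\le R}s_j(M(u))^2\ll_\delta\sum_{j\le R}s_j(M(\one))^2$ for every
$R\le2^m$. We then use Lemma~\ref{weyl} with $\alpha=\ell/2$.
\end{proof}

\section{Small cuts. Proof of Theorem~\ref{small}}

\begin{lem}\label{smallmass}
Fix $\theta,\sigma\in(0,1/2]$. Let $m\le\theta n$, $R\le2^{(1-\sigma)m}$ and
$|u|\le\one$. As $m\to\infty$, we have
\[
 \sum_{j\le R}s_j(M(u))^2\le\bigl(C\theta/\sigma+o(1)\bigr)\pi(N),
\]
where $C$ is absolute and the $o(1)$ depends only on $\theta$ and $\sigma$.
\end{lem}

\begin{proof}
We select
\[
 A=2^m,\quad\eta=A^{-\sigma/2},\quad k=\lceil6/\sigma\rceil,\quad
 z_0=N^{10\theta},\quad z=N^{1/(8k)}.
\]
When $z_0>z$, we have $\theta/\sigma\gg1$ and there is nothing to prove.
Otherwise we put $\beta=\beta_{z_0,z}$, whose mean is
$1/G\ll k\theta\ll\theta/\sigma$. From now on, implied constants may depend on
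$\theta$ and $\sigma$. By Lemma~\ref{kyfan}, we have to bound $\|\Pi M(u)\|_2^2$
for an orthogonal projection $\Pi$ of rank at most $R$.

\subsubsection*{Reducing to a moment}
Let $v_a$ be the column of $\Pi$ of index $a\in\A$. Then $\sum v_av_a^*=\Pi$ and
$\sum\|v_a\|^2\le R$. Let $\A'$ be the set of those $a$ for which
$\|v_a\|^2\le\eta$. Its complement has at most $A^{1-\sigma/2}$ elements. By
Lemma~\ref{row}, the corresponding rows contain
$O(mA^{-\sigma/2}\pi(N))=o(\pi(N))$ primes. In $M(u)$ we replace these rows by
zero, as well as the entries coming from the primes up to $z$. Let $y_b$ be the
columns of the resulting matrix. We have
\begin{equation}\label{trim}
 \|\Pi M(u)\|_2^2\le2\sum_b\|\Pi y_b\|^2+o(\pi(N)).
\end{equation}
For an integer $x$, define
\[
 W_a(x)=\beta(x+a)-\frac1G,\qquad
 H(x)=\tr\Bigl(\sum_{a\in\A'}W_a(x)v_av_a^*\Bigr)^{2k}\ge0 .
\]
As $\Pi y_b=\sum_ay_b(a)v_a$ and $\beta(a+b)=1$ on the support of $y_b$, we find
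that
\[
 \|\Pi y_b\|^2\le\|y_b\|^2\Bigl\|\sum_{a\in\A'}\beta(a+b)v_av_a^*\Bigr\|_\infty
 \le\|y_b\|^2\Bigl(\frac1G+H(b)^{1/(2k)}\Bigr).
\]
Since $\sum\|y_b\|^2\le\pi(N)$, H\"older's inequality and \eqref{trim} reduce
the lemma to the estimate
\begin{equation}\label{goal}
 \sum_b\|y_b\|^2H(b)=o(\pi(N)).
\end{equation}

Put $\beta^\flat=\beta_{2,\sqrt{z_0}}$. We have
$|y_b(a)|^2\le\beta^\flat(a+b)$. By positivity we may let $b$ run over all of
$[0,N)$, so the left side of \eqref{goal} is at most
\[
 \sum_{a\in\A}\ \sum_{0\le x<N}\beta^\flat(x+a)H(x).
\]
The frequencies of each summand have denominators at most $z_0z^{4k}\le N$, so
Lemma~\ref{fejer} applies. The two factors depend on $x$ modulo disjoint sets of
primes, and $\beta^\flat$ has mean $O(1/n)$. The left side of \eqref{goal} is
thus $O(A\pi(N)\,\EE H(x))$, where $x$ is uniform modulo $\prod_{p\le z}p$. It
remains to show that $\EE H(x)=o(1/A)$.

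\subsubsection*{Comparing with independent variables}
For $p\in[z_0,z]$, let $\D_p=\{a\in\A:p\,|\,x+a\}$. These random sets are
independent. Let the sets $\D'_p$ be obtained by placing $a$ in $\D'_p$ with
probability $1/p$, independently for all pairs $(a,p)$.

Both $\D_p$ and $\D_p'$ are empty with probability at least $1-A/p$, so the
total variation distance between their laws is at most $A/p$. We use this bound
for the primes that divide a non-zero difference of two elements of $\A$. There
are at most $A^2n$ such primes.

For any other prime, $\D_p$ is a given singleton with probability $1/p$, and is
empty with probability $1-A/p$. The corresponding probabilities for $\D'_p$ are
at least $1/p-A/p^2$ and $1-A/p$. The distance is then at most $A^2/p^2$.

We may therefore couple the two families so that they coincide outside an event
of probability $O(A^3n/z_0)$.

The variable $W_a$ is a function of the set $\{p:a\in\D_p\}$. Let $W'_a$ be the
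same function of $\{p:a\in\D'_p\}$, and let $H'$ be built from the $W'_a$ as $H$
is from the $W_a$. The $W'_a$ are independent, and each has the law of $W_a$. In
particular they are centred. From $|\kappa_d|\le1$ and Mertens' theorem we get
\[
 \EE\beta(x)^{4k}\le\prod_{z_0\le p\le z}\Bigl(1+\frac{4^{4k}}p\Bigr)\ll1,
\]
whence $\EE W_a^{4k}\ll1$. Inequality \eqref{rud} now gives
$\EE H'\ll A\eta^k\le A^{-2}$, and inequality \eqref{jensen} gives
$\EE H^2\ll A^2$. By Cauchy's inequality,
\[
 A\,\EE H\ll A^{-1}+A^2\sqrt{A^3n/z_0}\le A^{-1}+\sqrt n\,N^{-3\theta/2}=o(1),
\]
since $A\le N^\theta$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
Let $\sigma$ run over the numbers $2^{-i}\ge\theta$ with $i\ge1$. There are
$O(\log(1/\theta))$ of them. At most $\sigma m+1$ integers $t$ satisfy
$(1-2\sigma)m\le t\le(1-\sigma)m$, and for these Lemma~\ref{smallmass} gives
$F(2^t)\le C\theta/\sigma+o(1)$. The integers $t\in[0,m)$ that are left over
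exceed $(1-2\theta)m$, and for them we use $F(2^t)\le1$. Therefore
\[
 \sum_{0\le t<m}F(2^t)\le\bigl(O(\theta\log(1/\theta))+o(1)\bigr)m,
\]
with an absolute implied constant. Lemma~\ref{entropy} ends the proof.
\end{proof}

\section{All cuts. Proof of Theorem~\ref{volume}}

\begin{proof}[Proof of Theorem~\ref{volume}]
The lower bound of Theorem~\ref{mass} gives $F(2^t)\ge t/(2n)$ for $t\le m$.
Hence $\sum_{t<m}F(2^t)\ge m(m-1)/(4n)$, and the upper bound for $S(I)$ follows
from Lemma~\ref{entropy}.

By Theorem~\ref{small}, there are absolute constants $\theta_0>0$ and $m_0$ such
that $S(I)\ge m/2$ when $m_0\le m\le\theta_0n$. When $m<m_0$, we have
$S(I)\ge0\ge m/m_0-1$.

Finally let $m>\theta_0n$. Theorem~\ref{mass} with $\delta=\theta_0$ gives
$F(2^t)\le C_1(t+1)/n$ for an absolute constant $C_1$. Put
$c_1=\min(\theta_0,1/(2C_1))$. Then $t<m$ and $F(2^t)\le1/2$ whenever
$t+1\le c_1n$. By Lemma~\ref{entropy},
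\[
 S(I)\ge\tfrac12\lfloor c_1n\rfloor-1\ge\tfrac12c_1m-1
\]
for large $n$. The theorem holds with $c=\min(1/2,1/m_0,c_1/2)$.
\end{proof}

\section{Extension to dense sets of primes}

The lower bounds for the entropy use only Lemma~\ref{entropy}, inequality
\eqref{upper} and Lemma~\ref{smallmass}. The first holds for any density matrix
of size $2^m$, and the other two were proved for every $u$ with $|u|\le\one$.
Let $S_u(I)$ be the entropy of $M(u)M(u)^*/\|M(u)\|_2^2$.

\begin{thm}
Let $\kappa>0$. Let $u$ be a complex function with $|u|\le\one$ and
$\sum_{p<N}|u(p)|^2\ge\kappa\pi(N)$. There is a constant $c(\kappa)>0$ such
that $S_u(I)\ge c(\kappa)m-1$ for every cut, when $n$ is large enough in terms
of $\kappa$. Furthermore $S_u(I)\sim m$ when $m\to\infty$ and $m=o(n)$.
\end{thm}

\begin{proof}
Normalizing by $\|M(u)\|_2^2$ instead of $\pi(N)$ multiplies our upper bounds
for $F(R)$ by at most $1/\kappa$. The proofs of Theorem~\ref{small} and of the
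lower bound in Theorem~\ref{volume} then apply, with constants depending on
$\kappa$.
\end{proof}

\noindent This covers the states built on the primes of a fixed arithmetic
progression, which are also examined numerically in \cite{GM}. It shows as well
that no choice of phases can bring the entanglement of the Prime state below a
volume law.

\end{document}
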